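\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reach}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Tan}[1]{\mathbf{T}_{#1}\M}
\newcommand{\Off}[2]{#1^{\oplus #2}}
\newcommand{\Squash}{\texttt{NaiveSquash}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that alpha-complexes collapse\\ onto codimension-1 submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

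\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite, possibly noisy, sample of a compact smooth hypersurface $\M\subseteq\Rd$. Attali, Cl\'emot, Dornelas and Lieutier proved that, if the simplices of the $\alpha$-complex of $P$ make small enough angles with $\M$, then the complex is vertically convex and their algorithm \emph{Naive Squash} collapses it to a triangulation of $\M$. We give a short and elementary proof of this theorem, with the same angle bounds. The main point is that a gap in the $\alpha$-shape along a normal line would produce two empty balls whose centers violate the monotonicity of Voronoi--Delaunay duality. The argument does not go through the topology of the union of balls. As a by-product, the hypotheses that served to control this union can be dropped.
\end{abstract}

\section{Introduction}

Surface reconstruction asks for a simplicial complex homeomorphic to a surface $\M$ of which only a finite sample $P$ is known. Many methods with guarantees look for it inside the Delaunay complex of $P$; see for instance~\cite{AB}. A natural candidate is the $\alpha$-complex~\cite{EM}, which has the homotopy type of $\M$ when the sample is good and $\alpha$ is well chosen~\cite{Ede95,NSW,Tight}. However, it may contain full-dimensional simplices, and is then too thick to be homeomorphic to $\M$.

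Attali, Cl\'emot, Dornelas and Lieutier~\cite{ACDL} showed how to remove this thickness when $\M$ is a hypersurface of $\Rd$. Think of the directions normal to $\M$ as vertical. Their algorithm \Squash{} peels $d$-simplices off the top and the bottom of the $\alpha$-complex. Their main theorem~\cite[Section~5.1]{ACDL} gives three angle conditions under which the $\alpha$-shape meets every normal fiber in a segment, its top and bottom both triangulate $\M$, and the peeling always ends with a triangulation of $\M$.

\paragraph{Contributions.}
We give a simpler proof of that theorem, stated below as Theorem~\ref{thm:main}. It covers every dimension, allows noise, and keeps all the conclusions and constants. It also needs fewer hypotheses: the \emph{strict homotopy condition} and the requirement $\alpha\in I(\varepsilon,\delta)$ of~\cite{ACDL} are not used. We rely on no result of~\cite{ACDL}. The only outside ingredients are the Jordan--Brouwer theorem, the tubular neighborhood given by the reach, and textbook facts on Delaunay complexes. We do not revisit the practical variant of the algorithm or the numerical bounds in $\mathbb{R}^3$, which~\cite{ACDL} builds on top of the theorem.

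\paragraph{Techniques.}
The original proof first obtains vertical convexity for the union of balls from~\cite{Tight}. It transfers this property to the $\alpha$-shape by cutting the region between the two into upper and lower joins, and by constructing paths in that region. We work in the Voronoi diagram instead. Where a normal line leaves the $\alpha$-shape going upwards, maximizing a linear function over part of a Voronoi cell yields an empty ball centered above the tangent hyperplane. Where the line enters, we get one centered below. An exit followed by an entry would put these centers in the wrong order, by a two-line monotonicity inequality. A second maximization, over a tangent disk, shows that no normal line misses the $\alpha$-shape.

The collapsing part also becomes shorter. The original proof studies the top and bottom of the complex through tangent cones, and then finds free simplices by comparing links with spheres. We find free simplices directly, by sliding points along fibers. That the top and bottom are triangulations then follows from the collapses, since peeling from one side only leaves exactly the other side.

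\paragraph{Related work.}
The closest work is~\cite{ACDL}, and we know of no other proof of its theorem. The definitions, the algorithm, and the reduction to four properties of a complex are taken from there. So are two ideas in the proofs: testing the highest center of a circumscribing ball against a tangent ball at a vertex (the last step of Lemma~\ref{lem:highest}), and ordering $d$-simplices by the altitude of their circumcenters (Lemma~\ref{lem:acyclic}). Collapses of Delaunay complexes guided by the radius function are studied in~\cite{BE}.

The monotonicity inequality is the classical one for subgradients of a convex function~\cite[Section~24]{Roc}, and is a close relative of Edelsbrunner's acyclicity theorem~\cite{Ede90}. Slicing the Voronoi diagram with a tangent space is the idea behind the tangential Delaunay complex~\cite{BG}. Shewchuk~\cite{She} and Khoury~\cite{Kho} recently improved the sampling bounds for restricted Delaunay triangulations of noiseless samples in $\mathbb{R}^3$. That is a different statement, but both exploit tangent balls on opposite sides of the surface, as we do in Lemmas~\ref{lem:normals} and~\ref{lem:tangent}.

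\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:convex} and~\ref{sec:collapse} treat general complexes and show that four properties make vertical collapses succeed. Section~\ref{sec:alpha} states the main theorem and checks these properties for the $\alpha$-complex.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The submanifold and its fibers.}
We write $B(x,r)$ for a closed ball and $\Off{X}{r}=\bigcup_{x\in X}B(x,r)$ for an offset. The \emph{reach} of a closed set is the supremum of the $r$ such that every point at distance less than $r$ from the set has a unique nearest point in it.

\begin{tcolorbox}
In all that follows, $d\ge2$, and $\M\subseteq\Rd$ is a compact $C^2$ hypersurface without boundary, not necessarily connected. We fix a real number $\reach>0$ not exceeding its reach.
\end{tcolorbox}

By the Jordan--Brouwer theorem~\cite{Lima}, each component of $\M$ separates $\Rd$ into a bounded and an unbounded region, and is the boundary of both. Define the \emph{altitude} $h(y)=\pm\dist(y,\M)$, with sign given by the parity of the number of components enclosing $y$. A segment joining points of opposite signs meets $\M$, so $h$ is $1$-Lipschitz on $\Rd$. Let $\nn(m)$ be the unit normal at $m\in\M$ pointing towards $h>0$, and let $\Tan m$ be the affine tangent hyperplane.

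By~\cite[Theorem~4.8]{Fed}, the open \emph{tube} $\{|h|<\reach\}$ is the disjoint union of the \emph{fibers}
\[
F_m=\{m+t\,\nn(m) : |t|<\reach\},\qquad m\in\M .
\]
The nearest-point projection $\pi$ onto $\M$ is continuous on the tube and maps $F_m$ to $m$, and $h(m+t\,\nn(m))=t$ for $|t|\le\reach$. For $x$ in the tube we abbreviate $\nn(\pi(x))$ to $\nn(x)$. Comparing any $y\in\Rd$ with the points $m\pm\reach\,\nn(m)$ gives
\begin{equation}\label{eq:sandwich}
\reach-\|y-m-\reach\,\nn(m)\|\;\le\;h(y)\;\le\;\|y-m+\reach\,\nn(m)\|-\reach .
\end{equation}
At a point of $F_m$ the two bounds agree and both have gradient $\nn(m)$. Hence $\nabla h=\nn$ on the tube. The next bound is known (compare~\cite{ACDL}); we include a direct proof.

\begin{lemma}[Normal variation]\label{lem:normals}
If $x,y\in\Off{\M}{r}$ with $r<\reach$, then $\|\nn(x)-\nn(y)\|\le\|x-y\|/(\reach-r)$.
\end{lemma}

\begin{proof}
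Put $\ell=\reach-r$, $e=h(x)-h(y)$ and $w=\nn(x)+\nn(y)$. The altitudes of $x\pm\ell\,\nn(x)$ and $y\mp\ell\,\nn(y)$ differ by $e\pm2\ell$, so $\|x-y\pm\ell w\|\ge|e\pm2\ell|$. Squaring and adding the two inequalities gives $\|x-y\|^2\ge\ell^2(4-\|w\|^2)=\ell^2\|\nn(x)-\nn(y)\|^2$.
\end{proof}

For a simplex $\tau$ of positive dimension and $x$ in the tube, let $\theta_\tau(x)=\angle(\Aff\tau,\Tan{\pi(x)})\in[0,\frac\pi2]$. This means that $\sin\theta_\tau(x)$ is the maximum of $|v\cdot\nn(x)|$ over unit vectors $v$ parallel to $\Aff\tau$. For a vertex we set $\theta_\tau=0$.

\paragraph{Simplicial complexes and collapses.}
A simplex $\sigma$ is a non-empty, affinely independent subset of $\Rd$, and we say that a point lies in $\sigma$ when it lies in $\conv\sigma$. Complexes are finite and embedded, that is, $\conv\sigma\cap\conv\tau=\conv(\sigma\cap\tau)$ for any two of their simplices. The support of a complex $K$ is $|K|=\bigcup_{\sigma\in K}\conv\sigma$, and $K$ \emph{triangulates} $\M$ if $|K|$ is homeomorphic to $\M$. A simplex $\tau\in K$ is \emph{free} if it has a coface $\sigma\ne\tau$ that contains all its cofaces. \emph{Collapsing} $\tau$ deletes all its cofaces, $\tau$ included.

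\paragraph{Delaunay complexes and $\alpha$-complexes.}
Let $P\subseteq\Rd$ be finite and, as in~\cite{ACDL}, in general position: no $d+2$ points lie on a sphere, and no $k+2$ points lie on a $k$-flat for $k<d$. Let $\near(y)$ be the set of points of $P$ nearest to $y$. The Voronoi cell of a non-empty $\sigma\subseteq P$ is the closed convex set $V(\sigma)=\{y:\sigma\subseteq\near(y)\}$. The Delaunay complex consists of the $\sigma$ with $V(\sigma)\neq\emptyset$, and the $\alpha$-complex is
\[
\Del(P,\alpha)=\{\sigma : V(\sigma)\cap\Off{P}{\alpha}\ne\emptyset\}.
\]
We use the following standard facts~\cite{BCY,Ede95}. These complexes are embedded, and $|\Del(P,\alpha)|\subseteq\Off{P}{\alpha}$. The Voronoi cell of a Delaunay $d$-simplex $\sigma$ is its circumcenter $Z(\sigma)$. For a facet $\nu$ of $\sigma$, the Voronoi edge $V(\nu)$ leaves $Z(\sigma)$ in the direction of the outward normal of $\sigma$ along $\nu$. If $\nu$ has a second $d$-dimensional coface, the edge ends at its circumcenter.

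\begin{lemma}[Monotonicity]\label{lem:monotone}
If $x\in\conv\tau$, $s\in V(\tau)$, $x'\in\conv\tau'$ and $s'\in V(\tau')$, then $(x'-x)\cdot(s'-s)\ge0$.
\end{lemma}

\begin{proof}
For $a\in\tau$ and $a'\in\tau'$, adding $\|s-a\|^2\le\|s-a'\|^2$ and $\|s'-a'\|^2\le\|s'-a\|^2$ gives $(a'-a)\cdot(s'-s)\ge0$. Now take convex combinations in $a$ and in $a'$.
\end{proof}

\section{Vertically convex simplicial complexes}\label{sec:convex}

In this section and the next, $K$ is any complex with support in the tube. Each fiber $F_m$ is ordered from bottom to top by the direction $\nn(m)$. Reversing this direction turns every statement about the top into one about the bottom, so we prove only one of the two.

\begin{definition}[Vertical convexity and skins]
A compact subset $X$ of the tube is \emph{vertically convex} if each $X\cap F_m$ is empty, a point or a segment. Its \emph{upper skin} is then the set of highest points of the non-empty sets $X\cap F_m$. The complex $K$ is vertically convex if $|K|$ is. Its \emph{upper complex} consists of the simplices contained in the upper skin of $|K|$; they lie on the boundary of $|K|$. The \emph{upper facets} of a $d$-simplex $\sigma$ are the facets contained in the upper skin of $\conv\sigma$. The \emph{lower} skin, complex and facets are defined symmetrically.
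\end{definition}

A compact subset of the tube lies in $\Off{\M}{r}$ for some $r<\reach$. So we may shorten the fibers to half-length $r$, which gives the form of the definition used in~\cite{ACDL}.

\begin{definition}[Transversality]
The complex $K$ has a \emph{non-vertical skeleton} if $\pi$ is injective on each of its simplices of dimension less than $d$. It is \emph{transverse} if, for each such simplex $\tau$ and each $x\in\conv\tau$, the vector $\nn(x)$ is not parallel to $\Aff\tau$; equivalently, $\theta_\tau(x)<\frac\pi2$.
\end{definition}

\begin{lemma}[Vertical segments]\label{lem:segments}
A transverse complex $K$ has a non-vertical skeleton. Consequently, all but finitely many points of $|K|\cap F_m$ are interior to $d$-simplices of $K$.
\end{lemma}

\begin{proof}
If two distinct points $x,y\in\conv\tau$ lie on one fiber, then $\nn(x)$ is parallel to $y-x$, hence to $\Aff\tau$. So each of the finitely many simplices of dimension less than $d$ meets $F_m$ at most once.
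\end{proof}

\begin{lemma}[Upper and lower facets]\label{lem:facets}
Let $\sigma$ be a $d$-simplex of a transverse complex, and let $N_\nu$ denote its outward unit normal along a facet $\nu$.
\begin{enumerate}
\item Each facet $\nu$ is either upper or lower. On $\conv\nu$, the function $N_\nu\cdot\nn$ is positive in the first case and negative in the second.
\item The upper skin of $\conv\sigma$ is the union of the upper facets. For any other point $x\in\conv\sigma$, the point $x+t\,\nn(x)$ is interior to $\sigma$ for all small $t>0$.
\end{enumerate}
The mirror image of the second statement holds too. In particular, facets of both kinds exist.
\end{lemma}

\begin{proof}
The continuous function $N_\nu\cdot\nn$ does not vanish on $\conv\nu$, so it has a constant sign there. Call $\nu$ positive or negative accordingly. If $x$ lies in a positive facet, then $x+t\,\nn(x)\notin\conv\sigma$ for all $t>0$. If $x\in\conv\sigma$ lies in no positive facet, then $x+t\,\nn(x)$ is interior to $\sigma$ for small $t>0$. So the upper skin is the union of the positive facets. A relative interior point of a facet lies in no other facet, so the upper facets are exactly the positive ones.
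\end{proof}

\section{Vertically collapsing simplicial complexes}\label{sec:collapse}

\subsection{The algorithm}

\begin{definition}[Vertical collapse]
Let $\tau\in K$ be free, with a maximal coface $\sigma$ of dimension $d$. It is \emph{free from above} if the facets of $\sigma$ containing $\tau$ are exactly the upper facets, and \emph{free from below} if they are exactly the lower facets. In either case, collapsing $\tau$ is a \emph{vertical collapse}.
\end{definition}

The \emph{naive vertical simplification} of $K$ performs vertical collapses, in any order, until none is possible. The algorithm $\Squash(P,\alpha)$ applies it to $\Del(P,\alpha)$ and returns the result.

\subsection{Correctness}

For $d$-simplices of $K$, write $\sigma_0\prec\sigma_1$ if they share a facet that is upper for $\sigma_0$ and lower for $\sigma_1$. A \emph{sink} is a $d$-simplex $\sigma$ for which no $\sigma'$ satisfies $\sigma\prec\sigma'$. Two $d$-simplices sharing a facet have opposite outward normals along it. So, by Lemma~\ref{lem:facets}, a $d$-simplex of a transverse complex is a sink exactly when none of its upper facets belongs to another $d$-simplex.

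\begin{theorem}[Correctness]\label{thm:collapse}
Suppose that $K$ is transverse and vertically convex, that $\pi(|K|)=\M$, and that $\prec$ is acyclic on the $d$-simplices of $K$. Then every execution of the naive vertical simplification ends with a triangulation of $\M$. Moreover, the upper and lower complexes of $K$ triangulate $\M$.
\end{theorem}

The corresponding statement in~\cite{ACDL} assumes a non-vertical skeleton in place of transversality. This makes no difference to the main theorem, whose first angle condition is precisely transversality. The proof rests on one lemma.

\begin{lemma}[Collapsing a sink]\label{lem:sink}
Let $K$ be transverse and vertically convex. A simplex is free from above if and only if it is the intersection of the upper facets of a sink. Collapsing it leaves a vertically convex complex with the same lower skin, and hence the same projection onto $\M$.
\end{lemma}

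\begin{proof}
Let $\tau$ be free from above, with maximal coface $\sigma$. It is the intersection of the facets of $\sigma$ containing it, which are the upper facets. Any $d$-simplex containing one of these contains $\tau$, and so equals $\sigma$. Thus $\sigma$ is a sink.

Conversely, let $\sigma$ be a sink and $\tau$ the intersection of its upper facets. Then $\tau$ is the set of vertices opposite to the lower facets, a non-empty proper face of $\sigma$. The facets containing $\tau$ are exactly the upper ones. A point of $\conv\sigma$ avoids the lower facets if and only if its barycentric coordinates at the vertices of $\tau$ are all positive.

\smallskip\noindent\textbf{Step 1: no point of $|K|$ lies above an upper facet $\nu$ of $\sigma$.}
Suppose that some $u\in\conv\nu$ is not the highest point of $|K|$ on its fiber. By vertical convexity and Lemma~\ref{lem:segments}, $u+t\,\nn(u)$ is interior to a $d$-simplex of $K$ for some small $t>0$. This persists when $u$ moves slightly, so we may assume that $u$ is in the relative interior of $\conv\nu$. The segment from $u$ to $u+t\,\nn(u)$ lies in $|K|$ and meets $\conv\sigma$ only at $u$. By Lemma~\ref{lem:segments}, some $d$-simplex $\sigma'\ne\sigma$ contains points of this segment arbitrarily close to $u$. Then $\sigma'$ contains $u$, hence $\nu$, which is impossible for a sink.

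\smallskip\noindent\textbf{Step 2: $\tau$ is free.}
Take $x$ in the relative interior of $\conv\tau$. It avoids the lower facets, so $x-t\,\nn(x)$ is interior to $\sigma$ for some small $t>0$. Let $y\in|K|$ be close enough to $x$ that $y-t\,\nn(y)$ is still in $\conv\sigma$. By Step~1, the highest point of $|K|$ on the fiber of $y$ also lies in $\conv\sigma$. As $y$ is between these two points, $y\in\conv\sigma$. Every coface of $\tau$ has relative interior points arbitrarily close to $x$, and is therefore a face of $\sigma$. So $\tau$ is free from above.

\smallskip\noindent\textbf{Step 3: the effect of the collapse.}
The collapse removes exactly the points of $\conv\sigma$ that avoid the lower facets, that is, $\conv\sigma$ minus its lower skin. Suppose that a fiber meets $\conv\sigma$ in $[l,u]$, with $u$ on top. By Step~1 it meets $|K|$ in a segment $[l',u]$, and what remains after the collapse is $[l',l]$. The other fibers are unchanged.
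\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Transversality and acyclicity pass to subcomplexes. By Lemma~\ref{lem:sink} and its mirror image, vertical collapses preserve the other two hypotheses. As long as a $d$-simplex remains, acyclicity provides a sink, and hence a simplex that is free from above. So every execution ends with a complex $L$ without $d$-simplices. By Lemma~\ref{lem:segments}, each fiber meets $|L|$ in a finite set, which is also convex and non-empty. Thus $\pi\colon|L|\to\M$ is a continuous bijection of compact spaces, and so a homeomorphism.

We may choose to collapse only from above. The lower skin then never changes, so $|L|$ is the lower skin of $|K|$ and $L$ is the lower complex of $K$. Collapsing only from below gives the upper complex.
\end{proof}

\begin{remark}
Sections~\ref{sec:convex} and~\ref{sec:collapse} apply to any continuous unit normal field on $\M$. The hypotheses of Theorem~\ref{thm:collapse} do not depend on that choice: a cycle of $\prec$ projects into a single component of $\M$, and changing the sign of $\nn$ there only reverses it. Our particular choice of $\nn$ is therefore no restriction.
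\end{remark}

\section{Correct reconstructions from \texorpdfstring{$\alpha$}{alpha}-complexes}\label{sec:alpha}

\subsection{Sampling and angular conditions}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\delta\ge0$, $\beta>0$ and $\alpha\in\bigl[\delta,\frac{2(\reach-\delta)}{3}\bigr)$. Let $P$ be a finite set in general position with $P\subseteq\Off{\M}{\delta}$ and $\Off{\M}{\beta}\subseteq\Off{P}{\alpha}$. Suppose that every simplex $\tau\in\Del(P,\alpha)$ with $0<\dim\tau<d$ and every $(d-1)$-simplex $\nu\in\Del(P,\alpha)$ satisfy
\begin{align}
\max_{x\in\conv\tau}\theta_\tau(x)&<\frac\pi2,\label{eq:A}\\
\min_{a\in\tau}\theta_\tau(a)&<\arcsin\frac{(\reach+\beta)^2-(\reach+\delta)^2-\alpha^2}{2(\reach+\delta)\alpha},\label{eq:B}\\
\min_{x\in\conv\nu}\theta_\nu(x)&<\frac\pi2-2\arcsin\frac{\alpha}{2(\reach-\delta-\alpha)}.\label{eq:C}
\end{align}
Then $\Del(P,\alpha)$ has a non-vertical skeleton, projects onto all of $\M$, and is vertically convex, and $\prec$ is acyclic on its $d$-simplices. Its upper and lower complexes triangulate $\M$, and every execution of $\Squash(P,\alpha)$ returns a triangulation of $\M$.
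\end{theorem}

The statement in~\cite{ACDL} has the same conclusions. It assumes in addition that $\M\subseteq\Off{P}{\varepsilon}$, that $(\varepsilon,\delta)$ satisfies the strict homotopy condition, and that $\alpha$ lies in a certain interval $I(\varepsilon,\delta)$. It is thus a special case of Theorem~\ref{thm:main}. The arcsines are defined because of the range of $\alpha$ and because the two inclusions force $\alpha>0$ and $\beta\le\alpha+\delta$.

\begin{tcolorbox}
From now on, the hypotheses of Theorem~\ref{thm:main} hold and $K=\Del(P,\alpha)$. Since $|K|\subseteq\Off{P}{\alpha}\subseteq\Off{\M}{(\alpha+\delta)}$, the support of $K$ is in the tube. By~\eqref{eq:A}, $K$ is transverse.
\end{tcolorbox}

\subsection{Empty balls and tangent hyperplanes}

We enlarge the radius slightly, which removes all degenerate cases.

\begin{lemma}[Choice of radius]\label{lem:radius}
There is $\rho\in(\alpha,\reach)$ such that $\Del(P,\rho)=K$ and every $\tau\in K$ with $0\le\dim\tau<d$ has a vertex $a$ satisfying
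\begin{equation}\label{eq:vertex}
\rho^2+(\reach+\delta)^2+2(\reach+\delta)\,\rho\sin\theta_\tau(a)<(\reach+\beta)^2 .
\end{equation}
In particular, $\rho^2+\reach^2<(\reach+\beta)^2$.
\end{lemma}

\begin{proof}
First, $K$ has an edge. Otherwise the closed sets $V(\{p\})\cap B(p,\alpha)$, which cover $\M$, would be pairwise disjoint. A component of $\M$ would then lie in a ball of radius $\alpha<\reach$, and so would the region it encloses. But that region contains one of the two open balls of radius $\reach$ tangent to the component at any given point.

With $\alpha$ in place of $\rho$, inequality~\eqref{eq:vertex} is Condition~\eqref{eq:B} when $\dim\tau>0$. The case of a vertex, where $\theta_\tau=0$, follows from that of any edge. These finitely many strict inequalities persist for $\rho$ slightly larger than $\alpha$. The complex also stays the same, because each of the finitely many Voronoi cells that miss the compact set $\Off{P}{\alpha}$ is at positive distance from it.
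\end{proof}

Fix such a $\rho$. If $\dist(s,P)\le\rho$, then $\near(s)\in K$. Moreover,
\begin{equation}\label{eq:empty}
\dist(s,P)=\rho\quad\Longrightarrow\quad |h(s)|>\beta\ \text{ and }\ \dim\near(s)<d .
\end{equation}
Indeed, such a point $s$ is outside $\Off{P}{\alpha}$, which contains $\Off{\M}{\beta}$ and the circumcenters of the $d$-simplices of $K$.

\begin{lemma}[Sides of a tangent hyperplane]\label{lem:tangent}
Let $x\in F_m$ and $s\in B(x,\rho)$, and put $u=(s-m)\cdot\nn(m)$. If $h(s)\ge\beta$ then $u>0$, and if $h(s)\le-\beta$ then $u<0$.
\end{lemma}

\begin{proof}
By symmetry, assume $h(s)\le-\beta$. The point $s$ is within $\rho$ of the normal line at $m$, so~\eqref{eq:sandwich} gives
\[
(\reach-u)^2+\rho^2\;\ge\;\|s-m-\reach\,\nn(m)\|^2\;\ge\;(\reach+\beta)^2\;>\;\reach^2+\rho^2 .
\]
Hence $u<0$ or $u>2\reach$. The latter is impossible, since $u<\reach+\rho$.
\end{proof}

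\subsection{Covering projection}

\begin{lemma}\label{lem:cover}
Every fiber $F_m$ meets $|K|$.
\end{lemma}

\begin{proof}
Consider the disk $\Delta=\Tan m\cap B(m,\rho)$. By Lemma~\ref{lem:tangent} with $x=m$, we have $\Delta\subseteq\Off{\M}{\beta}\subseteq\Off{P}{\alpha}$. So the function
\[
f(y)=\dist(y,P)^2-\|y-m\|^2=\min_{p\in P}\bigl(\|p-m\|^2-2(y-m)\cdot(p-m)\bigr)
\]
is negative on the rim of $\Delta$, while $f(m)\ge0$. Its maximum over $\Delta$ is thus attained at a point $y$ off the rim. Let $\tau=\near(y)\in K$.

If $\conv\tau$ missed the normal line at $m$, there would be a vector $v\perp\nn(m)$ with $v\cdot(p-m)<0$ for all $p\in\tau$. Moving $y$ slightly along $v$ would then increase $f$. So the normal line contains a point $x\in\conv\tau$. Since $\|x-m\|\le\|x-y\|\le\alpha$, this point is in $F_m$.
\end{proof}

\subsection{Vertical convexity}

For $\tau\in K$, let $D(\tau)$ be the set of points equidistant from the vertices of $\tau$, at distance at most $\rho$. This is a ball of dimension $d-\dim\tau$, orthogonal to $\Aff\tau$ and centered at the circumcenter $c_\tau\in\Aff\tau$. Its radius is positive, because the circumradius of $\tau$ is at most $\alpha$.

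Suppose that $\dim\tau<d$ and $x\in\conv\tau$. By transversality, $\nn(x)$ has a non-zero component orthogonal to $\Aff\tau$. So $D(\tau)$ has a unique highest point $s_\tau(x)$ in the direction $\nn(x)$. This point depends continuously on $x$ and is at distance exactly $\rho$ from the vertices of $\tau$. The next lemma says that if the ball of radius $\rho$ around it is empty, then it lies above $\M$.

\begin{lemma}[Highest centers]\label{lem:highest}
Let $\tau\in K$ with $\dim\tau<d$, and let $x\in\conv\tau$. If $s_\tau(x)\in V(\tau)$, then $h(s_\tau(x))>\beta$.
\end{lemma}

\begin{proof}
Call such a pair $(\tau,x)$ \emph{bad} if $s_\tau(x)\in V(\tau)$ and $h(s_\tau(x))\le0$. By~\eqref{eq:empty}, the altitude is then less than $-\beta$, and it suffices to show that no pair is bad. Otherwise, choose $\tau$ of largest dimension for which the set $X=\{x\in\conv\tau:(\tau,x)\text{ is bad}\}$ is non-empty. By continuity, $X$ is closed.

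We claim that $X$ is also open in $\conv\tau$. Let $x\in X$, $s=s_\tau(x)$ and $\tau'=\near(s)\supseteq\tau$. Then $\tau'\in K$, and $\dim\tau'<d$ by~\eqref{eq:empty}. Since $s\in D(\tau')\subseteq D(\tau)$, we have $s=s_{\tau'}(x)$. So $(\tau',x)$ is bad, and $\tau'=\tau$ by maximality. Thus every point of $P\setminus\tau$ is at distance more than $\rho$ from $s$, and $h(s)<0$. Both conditions persist when $x$ moves slightly, which proves the claim.

Hence $X=\conv\tau$, and $X$ contains the vertex $a$ given by Lemma~\ref{lem:radius}. Let $s=s_\tau(a)$. As $s$ is at least as high as $c_\tau$ in the direction $\nn(a)$,
\[
(s-a)\cdot\nn(a)\;\ge\;(c_\tau-a)\cdot\nn(a)\;\ge\;-\rho\sin\theta_\tau(a).
\]
Let $z=\pi(a)+\reach\,\nn(a)$, so that $z=a+\ell\,\nn(a)$ with $0<\ell\le\reach+\delta$. By~\eqref{eq:vertex},
\[
\|s-z\|^2\;\le\;\rho^2+\ell^2+2\ell\rho\sin\theta_\tau(a)\;<\;(\reach+\beta)^2 .
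\]
Now~\eqref{eq:sandwich} gives $h(s)>-\beta$, although $(\tau,a)$ is bad.
\end{proof}

\begin{lemma}[Exit points]\label{lem:exit}
Let $x$ be the highest point of a connected component of $|K|\cap F_m$. Then there are $\tau\in K$ and $s\in V(\tau)$ with $x\in\conv\tau$ and $(s-m)\cdot\nn(m)>0$. For the lowest point of a component, the same holds with the inequality reversed.
\end{lemma}

\begin{proof}
Let $\gamma\in K$ contain $x$ in its relative interior. Let $s$ be a highest point, in the direction $\nn(m)$, of the non-empty compact set $C=V(\gamma)\cap D(\gamma)$. Put $\tau=\near(s)$, so that $\gamma\subseteq\tau\in K$.

Suppose that $\dim\tau=d$. Then $s=Z(\tau)$ and $\dist(s,P)<\rho$. The points just above $x$ are outside $|K|$, so by Lemma~\ref{lem:facets} the point $x$ lies in an upper facet $\nu$ of $\tau$, and $\nu\supseteq\gamma$. The Voronoi edge $V(\nu)\subseteq V(\gamma)$ leaves $s$ in the direction $N_\nu$, and $N_\nu\cdot\nn(m)>0$. It therefore contains points of $C$ higher than $s$, a contradiction.

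So $\dim\tau<d$. The points of $D(\tau)$ close to $s$ lie in $V(\tau)$, hence in $C$. Thus $s$ is locally highest in the convex set $D(\tau)$, and so $s=s_\tau(x)$. Lemma~\ref{lem:highest} gives $h(s)>\beta$. Since $x\in\conv\tau\subseteq B(s,\rho)$, Lemma~\ref{lem:tangent} gives $(s-m)\cdot\nn(m)>0$. The statement for lowest points follows on replacing $(h,\nn)$ with $(-h,-\nn)$, which preserves all the hypotheses.
\end{proof}

\begin{lemma}\label{lem:convex}
The complex $K$ is vertically convex.
\end{lemma}

\begin{proof}
The set $|K|\cap F_m$ is a finite union of points and closed segments. If it is disconnected, one component has highest point $x$ and another has lowest point $x'=x+t\,\nn(m)$ with $t>0$. Let $s$ and $s'$ be the points that Lemma~\ref{lem:exit} associates with $x$ and $x'$. Then $s$ is strictly above $\Tan m$ and $s'$ is strictly below it. Hence
\[
(x'-x)\cdot(s'-s)=t\,\nn(m)\cdot(s'-s)<0,
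\]
contradicting Lemma~\ref{lem:monotone}.
\end{proof}

\subsection{Acyclicity}

\begin{lemma}\label{lem:acyclic}
If $\sigma_0\prec\sigma_1$ in $K$, then $h(Z(\sigma_0))<h(Z(\sigma_1))$. Hence $\prec$ is acyclic.
\end{lemma}

\begin{proof}
Let $\nu$ be the common facet and $N$ the outward unit normal of $\sigma_0$ along $\nu$. The Voronoi edge $V(\nu)$ runs from $Z(\sigma_0)$ to $Z(\sigma_1)$ in the direction $N$. Take $x\in\conv\nu$ attaining the minimum in~\eqref{eq:C}. Since $\nu$ is an upper facet of $\sigma_0$, we have $\angle(N,\nn(x))=\theta_\nu(x)$.

Both ends of $V(\nu)$ are within $\alpha$ of every vertex of $\nu$. By convexity, every $z\in V(\nu)$ lies in $\Off{P}{\alpha}\subseteq\Off{\M}{(\alpha+\delta)}$ and satisfies $\|z-x\|\le\alpha$. Lemma~\ref{lem:normals} and~\eqref{eq:C} then give
\[
\angle(N,\nn(z))\;\le\;\theta_\nu(x)+2\arcsin\frac{\alpha}{2(\reach-\delta-\alpha)}\;<\;\frac\pi2 .
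\]
As $\nabla h=\nn$, the altitude strictly increases along the edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complex $K$ is transverse by~\eqref{eq:A}, so its skeleton is non-vertical by Lemma~\ref{lem:segments}. Lemmas~\ref{lem:cover}, \ref{lem:convex} and~\ref{lem:acyclic} give the covering projection, vertical convexity and acyclicity. Theorem~\ref{thm:collapse} gives the remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
N.~Amenta and M.~Bern.
Surface reconstruction by Voronoi filtering.
\emph{Discrete Comput. Geom.}, 22(4):481--504, 1999.

\bibitem{ACDL}
D.~Attali, M.~Cl\'emot, B.~B.~Dornelas, and A.~Lieutier.
When alpha-complexes collapse onto codimension-1 submanifolds.
In \emph{Proc. SoCG 2025}, LIPIcs 332, article~11. Full version: arXiv:2411.10388.

\bibitem{Tight}
D.~Attali, H.~Dal Poz Kou\v{r}imsk\'a, C.~Fillmore, I.~Ghosh, A.~Lieutier, E.~Stephenson, and M.~Wintraecken.
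Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds.
In \emph{Proc. SoCG 2024}, LIPIcs 293. Full version: arXiv:2206.10485.

\bibitem{BE}
U.~Bauer and H.~Edelsbrunner.
The Morse theory of \v{C}ech and Delaunay complexes.
\emph{Trans. Amer. Math. Soc.}, 369(5):3741--3762, 2017.

\bibitem{BCY}
J.-D.~Boissonnat, F.~Chazal, and M.~Yvinec.
\emph{Geometric and Topological Inference}.
Cambridge University Press, 2018.

\bibitem{BG}
J.-D.~Boissonnat and A.~Ghosh.
Manifold reconstruction using tangential Delaunay complexes.
\emph{Discrete Comput. Geom.}, 51(1):221--267, 2014.

\bibitem{Ede90}
H.~Edelsbrunner.
An acyclicity theorem for cell complexes in $d$ dimensions.
\emph{Combinatorica}, 10(3):251--260, 1990.

\bibitem{Ede95}
H.~Edelsbrunner.
The union of balls and its dual shape.
\emph{Discrete Comput. Geom.}, 13:415--440, 1995.

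\bibitem{EM}
H.~Edelsbrunner and E.~P.~M\"ucke.
Three-dimensional alpha shapes.
\emph{ACM Trans. Graph.}, 13(1):43--72, 1994.

\bibitem{Fed}
H.~Federer.
Curvature measures.
\emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{Kho}
M.~Khoury.
Improved sampling bounds for restricted Delaunay triangulations via sphere sections.
arXiv:2612.03191, 2026.

\bibitem{Lima}
E.~L.~Lima.
The Jordan--Brouwer separation theorem for smooth hypersurfaces.
\emph{Amer. Math. Monthly}, 95(1):39--42, 1988.

\bibitem{NSW}
P.~Niyogi, S.~Smale, and S.~Weinberger.
Finding the homology of submanifolds with high confidence from random samples.
\emph{Discrete Comput. Geom.}, 39:419--441, 2008.

\bibitem{Roc}
R.~T.~Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem{She}
J.~R.~Shewchuk.
Better sampling bounds for restricted Delaunay triangulations and a star-shaped property for restricted Voronoi cells.
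arXiv:2603.19826, 2026.

\end{thebibliography}

\end{document}
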